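\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\bb}{\mathbb B}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\cg}{\mathcal G}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{\bf Maximal and Square Function Characterizations of Hardy Spaces with Pointwise Variable Anisotropy
\footnotetext{2020 {\it Mathematics Subject Classification}. 42B30, 42B25, 42B35.
\endgraf {\it Key words and phrases}. ellipsoid cover, Hardy space, maximal function, Lusin area function, Littlewood--Paley function.}}
\author{Claude}
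\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Theta$ be a continuous ellipsoid cover of $\rn$ and $H^p(\Theta)$, $p\in(0,1]$, the Hardy space of Dekel, Petrushev and Weissblat. We address the problem of characterizing $H^p(\Theta)$ by a single kernel. For every cover and every $p$, the non-tangential maximal function and the Lusin area function of one analytic kernel, such as the Gaussian, characterize $H^p(\Theta)$. The radial maximal function and the $g$-function do not, even for the Gaussian and for covers by balls, but they do after an arbitrarily small perturbation of the cover. For general Schwartz kernels all four characterizations fail.
\end{abstract}

\section{Introduction}\label{s1}

Let $\bb$ be the open unit ball of $\rn$. Suppose that an invertible matrix $M_{x,t}$, Borel measurable in $x$, is given for each $x\in\rn$ and $t\in\rr$, and put $\theta(x,t):=x+M_{x,t}\bb$. The family $\Theta$ of these ellipsoids is a \emph{continuous ellipsoid cover} \cite{ddp,dpw} if there are positive constants $a_1,\ldots,a_6$ such that
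\begin{equation}\label{C1}
a_12^{-t}\le|\theta(x,t)|\le a_22^{-t}
\end{equation}
and, whenever $s\ge0$ and $\theta(x,t)\cap\theta(y,t+s)\ne\emptyset$,
\begin{equation}\label{C2}
\|M_{x,t}^{-1}M_{y,t+s}\|\le a_52^{-a_6s},\qquad
\|M_{y,t+s}^{-1}M_{x,t}\|\le a_3^{-1}2^{a_4s}.
\end{equation}
The word ``continuous'' refers only to the range of the parameters. If $x\mapsto M_{x,t}$ is continuous for each $t$, the cover is called \emph{pointwise continuous} \cite{bll}. This article is concerned with describing the Hardy spaces of such covers by means of one fixed kernel.

For $f\in\cs'(\rn)$ and $\phi\in\cs(\rn)$, write
$$f_{x,t}(z):=f(x+M_{x,t}z),\qquad
\|\phi\|_{N,\tilde N}:=\max_{|\alpha|\le N}\sup_{z}(1+|z|)^{\tilde N}|\partial^\alpha\phi(z)|.$$

\begin{definition}[\cite{dpw}]\label{dH}
Let $p\in(0,1]$. The \emph{Hardy space} $H^p(\Theta)$ consists of all $f\in\cs'(\rn)$ whose \emph{grand maximal function}
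$$\mathfrak M_{N,\tilde N}f(x):=\sup_{t\in\rr}\ \sup_{\|\phi\|_{N,\tilde N}\le1}|\langle f_{x,t},\phi\rangle|$$
belongs to $L^p(\rn)$, and $\|f\|_{H^p(\Theta)}:=\|\mathfrak M_{N,\tilde N}f\|_p$. Here $N$ is large in terms of $p$ and $\Theta$, and $\tilde N$ is large in terms of $N$. All such choices give equivalent quasi-norms.
\end{definition}

These spaces include the classical ones of Fefferman and Stein \cite{fs}, the parabolic ones of Calder\'on and Torchinsky \cite{ct} and the anisotropic ones of Bownik \cite{bo}. In those three settings the grand maximal function may be replaced by the radial or non-tangential maximal function of any one $\varphi\in\cs(\rn)$ with $\int\varphi\ne0$, and Littlewood--Paley characterizations are available. For general covers one has atomic decompositions \cite{dpw}, molecules \cite{abr} and a theory of singular integrals \cite{bll}. The question left by this theory is whether a single kernel still suffices.

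The closest earlier work is that of Wang, Wang, Wang and Li \cite{wwwl}, who study maximal functions of one kernel for pointwise continuous covers. To our knowledge, the characterization has been established for all $p$ only when $M_{x,t}$ does not depend on $x$. Theorem \ref{t3} below shows that pointwise continuity is not a sufficient hypothesis. The general results of Uchiyama \cite{uc} and of He et al.\ \cite{he} on spaces of homogeneous type are confined to $p$ close to $1$, and impose positivity or regularity conditions on the kernels. Dekel, Han and Petrushev \cite{dhp} developed a Littlewood--Paley theory with kernels specially constructed from the cover. We know of no square function characterization of $H^p(\Theta)$ for the whole range $p\in(0,1]$.

Fix $\varphi\in\cs(\rn)$ and let $\varphi_A:=|\det A|^{-1}\varphi(A^{-1}\cdot)$. For $l\in\zz_+$, $x\in\rn$ and $k\in\zz$, let
\begin{equation}\label{U}
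U^l_{x,k}(z):=\nabla^l(f_{x,k}*\varphi)(z)=\nabla_z^l\big[(f*\varphi_{M_{x,k}})(x+M_{x,k}z)\big].
\end{equation}
The \emph{non-tangential} and \emph{radial maximal functions} of $f$ are
$$\mathcal N_\varphi f(x):=\sup_{k\in\zz}\sup_{z\in\bb}|U^0_{x,k}(z)|,\qquad
\mathcal R_\varphi f(x):=\sup_{k\in\zz}|U^0_{x,k}(0)|.$$
For $l\in\nn$, the \emph{Lusin area function} and the \emph{$g$-function} are
$$S_{\varphi,l}f(x):=\Big[\sum_{k\in\zz}\int_\bb|U^l_{x,k}(z)|^2\,dz\Big]^{1/2},\qquad
g_{\varphi,l}f(x):=\Big[\sum_{k\in\zz}|U^l_{x,k}(0)|^2\Big]^{1/2}.$$

\begin{definition}\label{dA}
A function $\varphi\in\cs(\rn)$ is an \emph{analytic kernel} if $\int\varphi\neq0$ and there is $c>0$ such that $|\partial^\beta\widehat\varphi(\xi)|\le C_\beta e^{-c|\xi|}$ for every multi-index $\beta$.
\end{definition}

Examples are the Gaussian, the kernels of $e^{-(-\Delta)^m}$ with $m\in\nn$, and all $\varphi$ with $\widehat\varphi\in C_c^\infty(\rn)$ and $\widehat\varphi(0)\ne0$. Our first result needs no assumption on the cover.

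\begin{theorem}\label{t1}
Let $\Theta$ be a continuous ellipsoid cover, $\varphi$ an analytic kernel, $p\in(0,1]$ and $f\in\cs'(\rn)$.
\begin{itemize}
\item[\rm(i)] $f\in H^p(\Theta)$ if and only if $\mathcal N_\varphi f\in L^p(\rn)$, and $\|f\|_{H^p(\Theta)}\sim\|\mathcal N_\varphi f\|_p$.
\item[\rm(ii)] Let $l\in\nn$. Then $S_{\varphi,l}f\in L^p(\rn)$ if and only if $f-P\in H^p(\Theta)$ for a polynomial $P$ of degree less than $l$. In that case $\|f-P\|_{H^p(\Theta)}\sim\|S_{\varphi,l}f\|_p$.
\end{itemize}
\end{theorem}

For $\mathcal R_\varphi$ and $g_{\varphi,l}$, the property of the cover that we use is discreteness rather than continuity.

\begin{definition}\label{dP}
The cover $\Theta$ \emph{has plateaus} if there is $\kappa>0$ such that, for all $x\in\rn$ and $k\in\zz$, the map $y\mapsto M_{y,k}$ is constant on a subset of $\theta(x,k)$ of measure at least $\kappa2^{-k}$.
\end{definition}

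\begin{theorem}\label{t2}
\begin{itemize}
\item[\rm(i)] If $\Theta$ has plateaus, then Theorem \ref{t1} also holds with $\mathcal R_\varphi$ and $g_{\varphi,l}$ in place of $\mathcal N_\varphi$ and $S_{\varphi,l}$.
\item[\rm(ii)] For every cover $\Theta$ and every $\epsilon\in(0,1/2)$, there is a cover $\widetilde\Theta$ with plateaus whose matrices satisfy $\|M_{x,t}^{-1}\widetilde M_{x,t}-I\|<\epsilon$ for all $x,t$. Moreover, $H^p(\widetilde\Theta)=H^p(\Theta)$ for all $p\in(0,1]$, with equivalent quasi-norms.
\end{itemize}
\end{theorem}

Neither the plateaus nor the analyticity can be omitted. By a \emph{ball cover} we mean a cover with $M_{x,t}=r(x,\lfloor t\rfloor)I$ and $r(x,k)\sim2^{-k/n}$. For such a cover, $H^p(\Theta)$ is the classical space $H^p(\rn)$.

\begin{theorem}\label{t3}
\begin{itemize}
\item[\rm(i)] Let $\varphi(z):=(4\pi)^{-n/2}e^{-|z|^2/4}$. There are a ball cover and distributions $f_l\in\cs'(\rn)$, $l\in\zz_+$, such that $\mathcal R_\varphi f_0\equiv0$ and $g_{\varphi,l}f_l\equiv0$ for $l\in\nn$, while $f_l-P\notin H^p(\Theta)$ for every polynomial $P$ and every $p\in(0,1]$.
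\item[\rm(ii)] There is a ball cover with plateaus with the following property. If $\varphi\in C_c^\infty(\rn)$ is supported in $\{10\le|z|\le11\}$ and $f\in C_c^\infty(\rn)$, then $\mathcal N_\varphi f$, $\mathcal R_\varphi f$, $S_{\varphi,l}f$ and $g_{\varphi,l}f$ are bounded and compactly supported. If $\int f\ne0$, however, then $f-P\notin H^p(\Theta)$ for every polynomial $P$ and every $p\in(0,1]$.
\item[\rm(iii)] In each of {\rm(i)} and {\rm(ii)}, there is also a pointwise continuous ball cover for which the listed functions belong to $L^p(\rn)$ for all $p\in(0,1]$.
\end{itemize}
\end{theorem}

We do not determine which non-analytic kernels work for a given cover. Using only integer levels is harmless for the maximal functions. The suprema over all real levels lie between ours and a multiple of $\mathfrak M_{N,\tilde N}f$, and for ball covers they equal ours.

Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Section \ref{s3}. Let us explain the method. The classical proofs expand a test function in convolutions with dilates of $\varphi$. This expansion is unavailable here, because the dilation changes from point to point with no regularity. We use unique continuation instead: an analytic function that vanishes on a set of positive measure is zero. By compactness, this gives a local inequality with an arbitrarily small error term (Lemma \ref{lUC}). The error involves other points and finer levels, and it is absorbed into a weighted majorant. This absorption is a variant of the argument with weighted apertures in \cite[Lemma 3.4]{cmy}, attributed there to Hofmann. The a priori finiteness that it requires is obtained in the manner of Rychkov \cite{ry}. For the square functions we pass through a grand square function in the spirit of Wilson \cite{wi}, which is treated in Section \ref{s2}.

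We close the introduction with notation. We write $\nn:=\{1,2,\ldots\}$ and $\zz_+:=\nn\cup\{0\}$. The symbols $C$, $\ls$ and $\sim$ involve constants that may depend on the cover, the kernel and fixed exponents, but not on $f$, the points or the levels, unless this is indicated. The tensor of all derivatives of order $l$ is $\nabla^l$, with the Euclidean norm. The space of polynomials of degree less than $m$ is $\mathcal P_m$. Finally, $\mathcal T_N$ is the set of $\psi\in C_c^\infty(\bb)$ with $\|\psi\|_{C^N}\le1$.

\section{The Hardy space $H^p(\Theta)$}\label{s2}

In this section $\Theta$ is an arbitrary continuous ellipsoid cover. Subsection \ref{s2.1} contains estimates for test functions, and Subsection \ref{s2.2} characterizes $H^p(\Theta)$ by a grand square function.

\subsection{Ellipsoid covers and test functions}\label{s2.1}

By \cite{ddp,dpw}, $\rho(x,y):=\inf\{|\theta|:\theta\in\Theta,\ x,y\in\theta\}$ is a quasi-distance, and its balls satisfy
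\begin{equation}\label{balls}
\theta(x,t+J_0)\subset B_\rho(x,2^{-t})\subset\theta(x,t-J_0)
\end{equation}
for a fixed $J_0$. Thus $|B_\rho(x,R)|\sim R$. Let $\cm$ be the Hardy--Littlewood maximal operator over these balls. It is bounded on $L^q$ and on $L^q(\ell^s)$ for $q,s\in(1,\infty)$; see \cite{gly}.

Put $w_k(x,y):=1+2^k\rho(x,y)$. For $j\ge0$ and $w:=w_k(x,y)$, we have
\begin{gather}
w_k(x,z)\ls w_k(x,y)\,w_{k+j}(y,z),\label{tri}\\
\|M_{x,k}^{-1}M_{y,k+j}\|\ls w^{a_4}2^{-a_6j},\qquad
\|M_{y,k+j}^{-1}M_{x,k}\|\ls(2^jw)^{a_4},\label{temp}\\
w^{a_6}\ls1+|M_{x,k}^{-1}(y-x)|\ls w^{a_4}.\label{dist}
\end{gather}
The first is the quasi-triangle inequality. For \eqref{temp} and the upper bound in \eqref{dist}, take $s\ge0$ with $2^s\sim w$ and $y\in\theta(x,k-s)$. Then use \eqref{C2} to compare $M_{x,k}$ and $M_{y,k}$ with $M_{x,k-s}$, and $M_{y,k+j}$ with $M_{y,k}$. For the lower bound in \eqref{dist}, we may assume that $w$ is large, and we take instead $s\geq 0$ with $2^s\sim w$ and $y\notin\theta(x,k-s)$. These estimates also hold for real $k$ and $j$.

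Call $b\in C_c^\infty(\rn)$ a \emph{$(K,N)$-bump at $(y,k)$} if $b_{y,k}$ is supported in $K\bb$ and $\|b_{y,k}\|_{C^N}\le1$. When $K=1$ we say \emph{$N$-bump}.

For each $k\in\zz$, choose a maximal $c2^{-k}$-separated set $\{y_{k,i}\}_i$ for $\rho$. If $c$ is small, the sets $y_{k,i}+\frac12M_{y_{k,i},k}\bb$ cover $\rn$. The ellipsoids $\theta_{k,i}:=\theta(y_{k,i},k)$ have bounded overlap. Transplant a fixed cut-off function to each of them and divide by the sum. By \eqref{C2} with $s=0$, this gives a partition of unity $\{\eta_{k,i}\}_i$ in which $\eta_{k,i}/C_N$ is an $N$-bump at $(y_{k,i},k)$, for every $N$. Also, for $R\ge1$ and $j\ge0$,
\begin{equation}\label{count}
\#\{i:\ w_k(x,y_{k+j,i})\le R\}\ls2^jR.
\end{equation}

Now fix $l\in\zz_+$ and $f\in\cs'(\rn)$, and define
$$F_k^N(x):=\sup_{\psi\in\mathcal T_N}|\langle\nabla^lf_{x,k},\psi\rangle|.$$
If $b$ is an $N$-bump at $(y,k')$, the chain rule and \eqref{C1} give
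\begin{equation}\label{transfer}
|\langle\nabla^lf_{x,k},b_{x,k}\rangle|\ls2^{k-k'}\|M_{y,k'}^{-1}M_{x,k}\|^l\,F^N_{k'}(y).
\end{equation}

\begin{lemma}\label{lbase}
For each $K\ge1$ there is $J\in\nn$ such that, whenever $w_k(y,y')\le K$,
\begin{itemize}
\item[\rm(i)] $F_k^N(y)\ls F_{k-J}^N(y')$;
\item[\rm(ii)] $2^k|\langle f,b\rangle|\ls F^N_{k-J}(y')$ for every $(K,N)$-bump $b$ at $(y,k)$ that is orthogonal to $\mathcal P_l$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{temp} and \eqref{dist}, if $J$ is large, every $(\sqrt nK,N)$-bump at $(y,k)$ is a bounded multiple of an $N$-bump at $(y',k-J)$. Hence \eqref{transfer} gives (i). In (ii), the moment conditions allow us to write $b_{y,k}=\sum_{|\alpha|=l}\partial^\alpha\psi_\alpha$, with $\psi_\alpha\in C_c^\infty((-K,K)^n)$ and $\|\psi_\alpha\|_{C^N}\ls1$. This is the usual construction by integration in one variable at a time. Move the derivatives to $f_{y,k}$ and use \eqref{transfer} again.
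\end{proof}

\begin{lemma}\label{ltail}
Let $\lambda\ge0$ and $a_6\tilde N\ge a_4(N+l)+\lambda+2$. For all $\phi\in\cs(\rn)$,
$$|\langle\nabla^lf_{x,k},\phi\rangle|\ls\|\phi\|_{N,\tilde N}\sup_{y}w_k(x,y)^{-\lambda}F_k^N(y).$$
\end{lemma}

\begin{proof}
Let $\Phi:=\phi(M_{x,k}^{-1}(\cdot-x))$ and $w_i:=w_k(x,y_{k,i})$. By \eqref{temp} and \eqref{dist}, the series $\Phi=\sum_i\eta_{k,i}\Phi$ converges in $\cs(\rn)$. Its $i$-th term is $C\|\phi\|_{N,\tilde N}w_i^{a_4N-a_6\tilde N}$ times an $N$-bump at $(y_{k,i},k)$. By \eqref{transfer}, the left side is at most
$$C\|\phi\|_{N,\tilde N}\sum_iw_i^{-\lambda-2}F_k^N(y_{k,i}),$$
and $\sum_iw_i^{-2}\ls1$ by \eqref{count}.
\end{proof}

For a family $H=\{H_k\}_{k\in\zz}$ of non-negative functions and $L,\lambda\ge0$, define
\begin{equation}\label{star}
H^*_k(x):=\sup_{j\in\zz_+}\sup_{y\in\rn}2^{-Lj}w_k(x,y)^{-\lambda}H_{k+j}(y).
\end{equation}
Clearly $H\le H^*$, and \eqref{tri} gives $(H^*)^*\le C_\lambda H^*$.

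\begin{lemma}\label{lsmooth}
If $a_6N>a_4l+L$, then $F^N\le C_{N'}(F^{N'})^*$ for every $N'\ge N$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\bb)$ with integral $1$ and with vanishing moments of orders $1,\ldots,N$. Let $\epsilon_j:=2^{-a_6j}$ and $\chi^j:=\chi_{\epsilon_jI}$. For $\psi\in\mathcal T_N$, put $\psi^0:=\psi*\chi^0$ and $\psi^j:=\psi*(\chi^j-\chi^{j-1})$ for $j\geq1$. These functions are supported in $2\bb$, and $\sum_j\psi^j=\psi$ in $\cs(\rn)$. Taylor's formula gives $|\nabla^\nu\psi^j|\le C_\nu\epsilon_j^{N-\nu}$ for all $\nu\in\zz_+$.

Consider the functions $\eta_{k+j,i}\,\psi^j(M_{x,k}^{-1}(\cdot-x))$. They vanish unless $w_k(x,y_{k+j,i})\ls1$, so at most $C2^j$ of them are non-zero. By \eqref{temp}, each is $C_{N'}\epsilon_j^N$ times an $N'$-bump at $(y_{k+j,i},k+j)$. Thus \eqref{transfer} yields
$$F_k^N(x)\le C_{N'}\sum_{j\ge0}2^{(a_4l-a_6N)j}\sup_{w_k(x,y)\le C}F^{N'}_{k+j}(y)\le C_{N'}(F^{N'})^*_k(x).\qedhere$$
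\end{proof}

\subsection{The grand square function}\label{s2.2}

A \emph{$(p,m)$-atom} is a function $\mathfrak a$ that is supported in some $\theta\in\Theta$, is orthogonal to $\mathcal P_m$, and satisfies $\|\mathfrak a\|_2\le|\theta|^{1/2-1/p}$. We use the following result.

\begin{theorem}[\cite{dpw}]\label{tatom}
Let $p\in(0,1]$ and let $m$ be large in terms of $p$ and $\Theta$. Then $H^p(\Theta)$ is complete and embeds continuously in $\cs'(\rn)$. Its elements are exactly the sums $f=\sum_\nu\lambda_\nu\mathfrak a_\nu$, convergent in $\cs'(\rn)$, of $(p,m)$-atoms with $\sum_\nu|\lambda_\nu|^p<\infty$. Moreover, $\|f\|_{H^p(\Theta)}^p$ is comparable to the infimum of $\sum_\nu|\lambda_\nu|^p$.
\end{theorem}

From now on, $m$ is as in Theorem \ref{tatom}, with $m\ge\max\{l,1\}$ and $a_6mp>1$.

\begin{lemma}\label{lsyn}
For each $k,i$, let $b_{k,i}$ be a $(K,1)$-bump at $(y_{k,i},k)$ with integral zero.
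\begin{itemize}
\item[\rm(i)] $\|\sum c_{k,i}b_{k,i}\|_2^2\ls\sum2^{-k}|c_{k,i}|^2$ and $\sum2^k|\langle f,b_{k,i}\rangle|^2\ls\|f\|_2^2$.
\item[\rm(ii)] Suppose that all $b_{k,i}$ are orthogonal to $\mathcal P_m$ and that $\sigma:=(\sum|c_{k,i}|^2\mathbf 1_{\theta_{k,i}})^{1/2}\in L^p(\rn)$. Then $\sum c_{k,i}b_{k,i}$ converges unconditionally in $H^p(\Theta)$, and its quasi-norm is at most $C\|\sigma\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j\ge0$. If the supports of $b_{k,i}$ and $b_{k+j,i'}$ meet, then $b_{k,i}$ oscillates by at most $C2^{-a_6j}$ on the second one, by \eqref{temp}. So their inner product is $O(2^{-a_6j}2^{-k-j})$. This happens for $O(2^j)$ indices $i'$ when $i$ is given, and for $O(1)$ indices $i$ when $i'$ is given. The first inequality in (i) follows from $2|cc'|\le|c|^2+|c'|^2$. The second is its dual.

For (ii) we group the terms as Chang and Fefferman do \cite{cf}. By completeness and dominated convergence, it suffices to treat finite sums. Let $\Omega_\nu:=\{\sigma>2^\nu\}$. Let $\mathcal Q_\nu$ be the set of indices $Q=(k,i)$ with $c_Q\neq0$ for which $\nu$ is the largest integer satisfying $|\theta_Q\cap\Omega_\nu|>|\theta_Q|/2$.

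Going through $\mathcal Q_\nu$ in order of increasing level, select pairwise disjoint ellipsoids $\theta^1,\theta^2,\ldots$ so that each $\theta_Q$ meets some $\theta^\mu$ whose level is not larger. Assign $Q$ to one such $\mu$. Then $\sum_\mu|\theta^\mu|\le2|\Omega_\nu|$. By \eqref{balls}, the union of the $\theta_Q$ has measure $O(|\Omega_\nu|)$. Integrating $\sigma^2$ over the part of this union outside $\Omega_{\nu+1}$ gives
$$\sum_{Q\in\mathcal Q_\nu}|c_Q|^2|\theta_Q|\ls4^\nu|\Omega_\nu|.$$
Let $A_\mu$ be the sum of the terms assigned to $\mu$. It is orthogonal to $\mathcal P_m$ and supported in an ellipsoid of $\Theta$ of volume comparable to $|\theta^\mu|$. Theorem \ref{tatom}, H\"older's inequality and (i) give
$$\Big\|\sum_\mu A_\mu\Big\|_{H^p(\Theta)}^p\ls\sum_\mu\|A_\mu\|_2^p|\theta^\mu|^{1-p/2}\ls2^{\nu p}|\Omega_\nu|.$$
Summing over $\nu$ proves (ii).
\end{proof}

\begin{proposition}\label{pG}
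Let $l\in\nn$, $N\ge l+m$ and $\cg f:=[\sum_k(F_k^N)^2]^{1/2}$. Then $\cg f\in L^p(\rn)$ if and only if $f-P\in H^p(\Theta)$ for some $P\in\mathcal P_l$. In that case $\|\cg f\|_p\sim\|f-P\|_{H^p(\Theta)}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the upper bound.} By Lemma \ref{lbase}(i), on $\theta_{k,i}$ we have
$$F_k^N\ls F^N_{k-J}(y_{k,i})\ls2^k|\langle f,b_{k,i}\rangle|$$
for a suitable $(K,1)$-bump $b_{k,i}$ with integral zero. Hence $\|\cg f\|_2\ls\|f\|_2$ by Lemma \ref{lsyn}(i).

Let $\mathfrak a$ be a $(p,m)$-atom in $\theta(x_0,t)$, and put $w:=w_t(x,x_0)$. On the set $\{w\le C\}$, the $L^2$ bound and H\"older's inequality give $\int(\cg\mathfrak a)^p\ls1$. Off this set, for $C$ large, $F_k^N(x)$ vanishes unless $\theta(x,k)$ meets $\theta(x_0,t)$. This forces $2^{t-k}\gtrsim w$ and $k<t$. Taylor's formula and \eqref{C2} then give
$$F_k^N(x)\ls2^k2^{-a_6m(t-k)}\|\mathfrak a\|_1\ls2^{t/p}2^{-(1+a_6m)(t-k)}.$$
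So $\cg\mathfrak a(x)\ls2^{t/p}w^{-1-a_6m}$, and $\|\cg\mathfrak a\|_p\ls1$. The operator $\cg$ is countably subadditive along series converging in $\cs'(\rn)$, and it annihilates $\mathcal P_l$. Theorem \ref{tatom} therefore gives $\|\cg f\|_p\ls\|f-P\|_{H^p(\Theta)}$.

\emph{Step 2: a decomposition of the identity.} As in \cite{dhp}, we use operators that reproduce polynomials. Take $\chi\in C_c^\infty(\bb)$ with integral $1$ and with vanishing moments of orders $1,\ldots,m-1$, and let
$$T_kh:=\sum_i\eta_{k,i}\,(h*\chi_{M_{y_{k,i},k}}).$$
Then $T_k$ is the identity on $\mathcal P_m$. Its kernel $K(y,z)$ is \emph{local of level $k$}, in the following sense. It vanishes unless $w_k(y,z)\ls1$, and every derivative of
$$(\zeta,\zeta')\mapsto2^{-k}K(x+M_{x,k}\zeta,\,x+M_{x,k}\zeta')$$
is bounded on bounded sets, uniformly in $x$ and $k$. By \eqref{temp}, $T_{k+1}$ is also local of level $k$. The property is preserved by sums, transposes, compositions and multiplication by $\eta_{k,i}$.

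Write $T_k'$ for the transpose of $T_k$. Let $D_k:=T_{k+1}-T_k$, and let $R_k:=(I-T_k')(I-T_k)$, which is symmetric. Then
$$R_k-R_{k+1}=\sum_iB_{k,i},\qquad
B_{k,i}:=D_k'\,\eta_{k,i}(I-T_k)+(I-T_{k+1}')\,\eta_{k,i}D_k.$$
The kernel of $B_{k,i}$ is local of level $k$, and in both variables it is supported in $B_\rho(y_{k,i},C2^{-k})$. Both $B_{k,i}$ and its transpose annihilate $\mathcal P_m$.

Suppose now that $\cg f\in L^p(\rn)$. Apply Lemma \ref{lbase}(ii) to this kernel and to its first derivatives in the outer variable. We obtain
$$B_{k,i}f=c_{k,i}b_{k,i},\qquad |c_{k,i}|\ls\inf_{\theta_{k,i}}F^N_{k-J},$$
where $b_{k,i}$ is a $(K,1)$-bump orthogonal to $\mathcal P_m$. By bounded overlap and Lemma \ref{lsyn}(ii), $\tilde f:=\sum_{k,i}B_{k,i}f$ belongs to $H^p(\Theta)$, and $\|\tilde f\|_{H^p(\Theta)}\ls\|\cg f\|_p$.

\emph{Step 3: identification of $\tilde f$.} Lemma \ref{lbase} shows that
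\begin{equation}\label{size}
F_k^N(y)+2^k|\langle f,b\rangle|\ls2^{k/p}\|\cg f\|_p
\end{equation}
for every $(K,N)$-bump $b$ at $(y,k)$ orthogonal to $\mathcal P_l$. Let $\phi\in C_c^\infty(\rn)$ be orthogonal to $\mathcal P_m$. In the rest of this paragraph, constants depend on $\phi$ and $f$. The operator $I-R_k=T_k+T_k'-T_k'T_k$ is local of level $k$. So, as $k\to-\infty$, $(I-R_k)\phi$ is $O(2^k)$ times such a bump at $(0,k)$, and $\langle f,(I-R_k)\phi\rangle\to0$ by \eqref{size}. As $k\to+\infty$, write
$$R_k\phi=\sum_i(I-T_k')\big[\eta_{k,i}(I-T_k)\phi\big].$$
There are $O(2^k)$ non-zero terms, and each is orthogonal to $\mathcal P_m$. In the $i$-th term we may subtract from $\phi$ its Taylor polynomial of degree $m-1$ at $y_{k,i}$. Since $\|M_{y_{k,i},k}\|\ls2^{-a_6k}$ for these $i$, the term is $O(2^{-a_6mk})$ times a $(K,N)$-bump. Hence $|\langle f,R_k\phi\rangle|\ls2^{k(1/p-a_6m)}\to0$.

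It follows that $\langle f-\tilde f,\phi\rangle=0$ for all such $\phi$. Thus $P:=f-\tilde f\in\mathcal P_m$. By Step 1, $\cg P\in L^p(\rn)$. Apply \eqref{size} to $P$ at $y=0$. Since all norms on $\mathcal P_m$ are equivalent, $\sup_\bb|\nabla^lP_{0,k}|\to0$ as $k\to-\infty$. As $\|M_{0,k}^{-1}\|\to0$, this gives $\nabla^lP=0$. Finally, $P$ is unique, because $H^p(\Theta)$ contains no non-zero polynomial.
\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s3}

We begin with the only step in which the analyticity of $\varphi$ is used. For a tensor-valued tempered distribution $h$, let
$$\|h\|_{N,\tilde N}':=\sup\{|\langle h,\phi\rangle|:\ \|\phi\|_{N,\tilde N}\le1\}.$$

\begin{lemma}\label{lUC}
Let $\varphi$ be an analytic kernel, $N,\tilde N\in\nn$ and $r,R>0$. For $j\in\zz_+$, let $\kappa_j>0$ and let $\mathcal K_j\subset GL_n(\rr)$ be compact, with $\sup_{A\in\mathcal K_j}\|A\|\to0$ as $j\to\infty$. For every $\delta>0$ there is $J\in\nn$ such that
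$$\sup_{\psi\in\mathcal T_{N+1}}|\langle h,\psi\rangle|\le\delta\|h\|'_{N,\tilde N}
+J\sum_{j=0}^J\Big(\int_{E_j}|h*\varphi_{A_j}|^r\Big)^{1/r}$$
for all $h$, all $A_j\in\mathcal K_j$ and all measurable $E_j\subset R\bb$ with $|E_j|\ge\kappa_j$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails for every $J$, with data $h_J$, $A_{j,J}$, $E_{j,J}$. Normalize so that $\|h_J\|'_{N,\tilde N}=1$. The left sides are then bounded and larger than $\delta$. Hence, for each fixed $j$,
\begin{equation}\label{small}
\int_{E_{j,J}}|h_J*\varphi_{A_{j,J}}|^r\to0\quad\text{as }J\to\infty.
\end{equation}
Pass to a subsequence along which $A_{j,J}\to A_j\in\mathcal K_j$ for each $j$ and $h_J\to h$ in $\cs'(\rn)$. The latter convergence is uniform on sets that are totally bounded for $\|\cdot\|_{N,\tilde N}$. By the Arzel\`a--Ascoli theorem $\mathcal T_{N+1}$ is such a set, so $h\ne0$.

For the same reason, $h_J*\varphi_{A_{j,J}}\to h*\varphi_{A_j}$ uniformly on $R\bb$. By \eqref{small}, for every $\epsilon>0$ the set $\{|h*\varphi_{A_j}|\le\epsilon\}\cap R\bb$ has measure at least $\kappa_j$. So $h*\varphi_{A_j}$ vanishes on a set of positive measure. But
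$$h*\varphi_{A_j}(z)=(2\pi)^{-n}\big\langle\widehat h,\ \widehat\varphi(A_j^T\cdot)e^{iz\cdot}\big\rangle$$
extends holomorphically to a neighbourhood of $\rn$, by Definition \ref{dA}. Therefore $h*\varphi_{A_j}\equiv0$ for all $j$. Since $\|A_j\|\to0$, these functions converge to $(\int\varphi)h$ in $\cs'(\rn)$. Thus $h=0$, a contradiction.
\end{proof}

The next estimate contains the main part of Theorems \ref{t1} and \ref{t2}.

\begin{proposition}\label{pmain}
Let $\varphi$ be an analytic kernel, $l\in\zz_+$, $r\in(0,1]$ and $a_6N>a_4l+1+1/r$. Suppose that either
\begin{itemize}
\item[\rm(a)] $v_k(x):=\|U^l_{x,k}\|_{L^2(\bb)}$; or
\item[\rm(b)] $\Theta$ has plateaus and $v_k(x):=|U^l_{x,k}(0)|$.
\end{itemize}
Then, for all $f\in\cs'(\rn)$, $x\in\rn$ and $k\in\zz$,
$$\sup_yw_k(x,y)^{-1/r}F_k^N(y)\ls\sup_{j\in\zz_+}2^{-j}\big[\cm(v_{k+j}^r)(x)\big]^{1/r}.$$
\end{proposition}

\begin{proof}
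Let
$$V_k(x):=\Big(\frac1{|\theta(x,k)|}\int_{\theta(x,k)}v_k^r\Big)^{1/r}.$$
In Steps 1 and 2, the parameters $L,\lambda$ of \eqref{star} and the integer $N$ are arbitrary, subject to $a_6N>a_4l+L$.

\emph{Step 1.} We claim that, for every $\delta>0$,
\begin{equation}\label{one}
F^{N+1}\le\delta(F^N)^*+C_\delta V^*.
\end{equation}
Fix $x,k$ and put $h:=\nabla^lf_{x,k}$. Lemma \ref{ltail} gives $\|h\|'_{N,\tilde N}\ls(F^N)^*_k(x)$ for a suitable $\tilde N$. For $j\geq0$ and $y\in\theta(x,k+j)$, let
$$A:=M_{x,k}^{-1}M_{y,k+j},\qquad z:=M_{x,k}^{-1}(y-x).$$
Then $|z|\ls1$, $\|A\|\ls2^{-a_6j}$ and $\|A^{-1}\|\ls2^{a_4j}$. The last two bounds define compact sets $\mathcal K_j$ as in Lemma \ref{lUC}. By \eqref{U} and the chain rule,
\begin{equation}\label{frame}
|h*\varphi_A(z+A\zeta)|\le\|A^{-1}\|^l\,|U^l_{y,k+j}(\zeta)|,\qquad\zeta\in\rn.
\end{equation}

In case (a), choose $y\in\theta(x,k+j)$ with $v_{k+j}(y)\le V_{k+j}(x)$. Set $A_j:=A$ and $E_j:=z+A\bb$.

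In case (b), let $E\subset\theta(x,k+j)$ be a set given by Definition \ref{dP}. The matrix $A$ is the same for all $y\in E$; call it $A_j$. Set $E_j:=M_{x,k}^{-1}(E-x)$.

In both cases $E_j$ lies in a fixed ball and $|E_j|\gtrsim2^{-j}$. Use \eqref{frame}, with H\"older's inequality in case (a) and with $\zeta=0$ in case (b). This gives
$$\Big(\int_{E_j}|h*\varphi_{A_j}|^r\Big)^{1/r}\le C_jV_{k+j}(x)\le C_j2^{Lj}V_k^*(x).$$
Now \eqref{one} follows from Lemma \ref{lUC}.

\emph{Step 2.} By Lemma \ref{lsmooth}, \eqref{one} and $(H^*)^*\ls H^*$,
$$(F^N)^*\le C(F^{N+1})^*\le C'\delta(F^N)^*+C_\delta V^*,$$
where $C'$ does not depend on $\delta$. Taking $\delta:=1/(2C')$, we conclude that
\begin{equation}\label{abs}
(F^N)^*_k(x)\ls V^*_k(x)\quad\text{whenever }(F^N)^*_k(x)<\infty.
\end{equation}

\emph{Step 3.} Now take $\lambda:=1/r$, $L:=1+1/r$ and $N$ as in the statement. We remove the finiteness assumption from \eqref{abs}. Since $f$ is tempered, \eqref{temp} and \eqref{dist} give $N_0$ and $L_0$, depending on $f$, such that
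$$F^{N_0}_{k+j}(y)\le C_{f,x,k}\,[2^jw_k(x,y)]^{L_0}\qquad(j\ge0,\ y\in\rn).$$
Choose $L'\ge\max\{L,L_0\}$, and then $N'\ge\max\{N,N_0\}$ with $a_6N'>a_4l+L'$. The majorant of $F^{N'}$ with parameters $(L',L')$ is finite everywhere, so \eqref{abs} applies with these parameters. Increasing the parameters decreases the majorant of $V$. Thus $F^{N'}\le C_fV^*$, where the star again refers to $(L,\lambda)$.

Lemma \ref{lsmooth} now yields $(F^N)^*\le C_fV^*$. So $(F^N)^*$ is finite wherever $V^*$ is. Applying \eqref{abs} with the original parameters, we get $(F^N)^*\ls V^*$ everywhere, with a constant independent of $f$.

\emph{Step 4.} Since $\theta(y,k+j)\subset B_\rho(x,C2^{-k}w_k(x,y))$, we have
$$V_{k+j}(y)^r\ls2^jw_k(x,y)\,\cm(v_{k+j}^r)(x).$$
Therefore $V_k^*(x)\ls\sup_j2^{-j}[\cm(v_{k+j}^r)(x)]^{1/r}$, which completes the proof.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{t1} and Theorem \ref{t2}{\rm(i)}]
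Fix $r\in(0,p)$, and take $N$ large enough for Definition \ref{dH} and for Propositions \ref{pG} and \ref{pmain}. Let $v_k$ be as in case (a) for Theorem \ref{t1}, and as in case (b) for Theorem \ref{t2}(i).

First let $l=0$. The matrices $M_{x,\lfloor t\rfloor}^{-1}M_{x,t}$ and their inverses are bounded. So Lemma \ref{ltail} and Proposition \ref{pmain} give, for large $\tilde N$,
$$\mathfrak M_{N,\tilde N}f(x)\ls\sup_k\sup_yw_k(x,y)^{-1/r}F_k^N(y)\ls\big[\cm\big((\sup_kv_k)^r\big)(x)\big]^{1/r}.$$
Here $\sup_kv_k\ls\mathcal N_\varphi f$ in case (a), and $\sup_kv_k=\mathcal R_\varphi f$ in case (b). Conversely, the functions $\varphi(z-\cdot)$, $z\in\bb$, are bounded in $\cs(\rn)$, so $\mathcal R_\varphi f\le\mathcal N_\varphi f\ls\mathfrak M_{N,\tilde N}f$. The maximal function characterizations follow from the boundedness of $\cm$ on $L^{p/r}$.

Next let $l\in\nn$. By Proposition \ref{pmain} and the boundedness of $\cm$ on $L^{p/r}(\ell^{2/r})$,
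$$\|\cg f\|_p\ls\Big\|\Big(\sum_k[\cm(v_k^r)]^{2/r}\Big)^{1/2}\Big\|_p\ls\Big\|\Big(\sum_kv_k^2\Big)^{1/2}\Big\|_p.$$
For the converse, use Lemma \ref{ltail}, and then Lemma \ref{lbase}(i) averaged over $y'\in\theta(y,k)$. This gives
$$v_k(x)\ls\sup_yw_k(x,y)^{-1/r}F_k^N(y)\ls\big[\cm\big((F^N_{k-J})^r\big)(x)\big]^{1/r}.$$
The same vector-valued inequality shows that $\|(\sum_kv_k^2)^{1/2}\|_p\ls\|\cg f\|_p$. Since $(\sum_kv_k^2)^{1/2}$ is $S_{\varphi,l}f$ in case (a) and $g_{\varphi,l}f$ in case (b), Proposition \ref{pG} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(ii)}]
Let $O=O^{-1}$ be an open neighbourhood of $I$ in $GL_n(\rr)$ with compact closure, such that $\|A-I\|<\epsilon$ for all $A\in O^2$. Choose a maximal set $\mathcal Z=\{Z_1,Z_2,\ldots\}$ for which the sets $Z_iO$ are pairwise disjoint. The sets $Z_iO^2$ cover $GL_n(\rr)$. Let $\widetilde M_{x,t}$ be the first $Z_i$ with $M_{x,t}\in Z_iO^2$. This is Borel in $x$, and $M_{x,t}^{-1}\widetilde M_{x,t}\in O^2$.

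The new family satisfies \eqref{C1} with other constants. If $\widetilde\theta(x,t)$ meets $\widetilde\theta(y,t+s)$ with $s\ge0$, then $w_t(x,y)\ls1$, so \eqref{C2} follows from \eqref{temp}. The grand maximal functions of the two covers are pointwise comparable. Hence the Hardy spaces agree.

For $y\in\widetilde\theta(x,k)$, we have $\widetilde M_{y,k}\in\mathcal Z\cap M_{x,k}\mathcal K$ for a fixed compact set $\mathcal K$. By left invariance of the Haar measure $\mu$, this intersection has at most $\mu(\mathcal KO)/\mu(O)$ elements. One of them is attained on a fixed proportion of $\widetilde\theta(x,k)$. So $\widetilde\Theta$ has plateaus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) We construct a solution of the heat equation that changes sign at every point and every scale. Let
$$\Lambda:=\{j5^q:\ j\in\{1,2,3,4\},\ q\in\zz\},$$
and put $\varepsilon_\lambda:=(-1)^q$ for $\lambda=j5^q$. The function $\omega(\tau):=\tau e^{(1-\tau^2)/2}$ is less than $1$ for positive $\tau\neq1$. Only four different sets $\Lambda/\mu$ occur as $\mu$ ranges over $\Lambda$, and $\omega$ is summable over each of them. By dominated convergence, there is $T\ge1$ such that
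\begin{equation}\label{dom}
\sum_{\lambda\in\Lambda\setminus\{\mu\}}\omega(\lambda/\mu)^T<\frac14\qquad\text{for all }\mu\in\Lambda.
\end{equation}
Define $f_0\in\cs'(\rn)$ and its heat extension by
$$f_0(x):=\sum_{\lambda\in\Lambda}\varepsilon_\lambda\lambda^T\cos(\lambda x_1),\qquad
u(x,s):=\sum_{\lambda\in\Lambda}\varepsilon_\lambda\lambda^Te^{-s\lambda^2}\cos(\lambda x_1).$$
For $\mu\in\Lambda$,
$$u\Big(x,\frac T{2\mu^2}\Big)=\mu^Te^{-T/2}\sum_{\lambda\in\Lambda}\varepsilon_\lambda\,\omega(\lambda/\mu)^T\cos(\lambda x_1).$$

Fix $x$ and $q$. By Dirichlet's approximation theorem, there is $j\in\{1,2,3,4\}$ such that $j5^qx_1$ is within $2\pi/5$ of $2\pi\zz$. For $\mu:=j5^q$ we then have $\cos(\mu x_1)\ge\cos(2\pi/5)>1/4$. By \eqref{dom}, $u(x,T/(2\mu^2))$ has the sign $(-1)^q$. The same argument for $q+1$ produces the opposite sign. Hence $u(x,r^2)=0$ for some $r$ in
$$I_q:=\big[\sqrt{T/2}\,5^{-q}/20,\ \sqrt{T/2}\,5^{-q}\big].$$
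Let $r_q(x)$ be the smallest such $r$. It is lower semicontinuous, and hence Borel. For each $k\in\zz$ choose $q$ with $5^{-q}\sim2^{-k/n}$, and set $r(x,k):=r_q(x)$. This defines a ball cover.

Let $f_l$ be a tempered distribution in the variable $x_1$ alone with $\partial_1^lf_l=f_0$. For $f=f_l$ and $r=r(x,k)$, we have $|U^l_{x,k}(0)|=r^l|u(x,r^2)|=0$. So $\mathcal R_\varphi f_0$ and $g_{\varphi,l}f_l$ vanish identically.

If $f_l-P$ belonged to $H^p(\rn)$, then $\partial_1^le^{\Delta}(f_l-P)=u(\cdot,1)-Q$ would belong to $L^p(\rn)$, where $Q$ is a polynomial. This is impossible, because $u(\cdot,1)$ is a non-constant, uniformly almost periodic function.

(ii) Let $\tau_k:=2^{-k/n}$. Put $r(x,k):=2\tau_k$ if $8\tau_k\le|x|\le13\tau_k$, and $r(x,k):=\tau_k$ otherwise. This ball cover has plateaus, since only two radii occur at each level. In all cases
\begin{equation}\label{miss}
|x|/r(x,k)\notin[8,13].
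\end{equation}
Let $f\in C_c^\infty(R\bb)$, $l\in\zz_+$ and $r:=r(x,k)$. If $U^l_{x,k}(z)\ne0$ for some $z\in\bb$, then $10r\le|x+rz-y|\le11r$ for some $y$ with $|y|<R$. When $r\ge R$, this contradicts \eqref{miss}. When $r<R$, it forces $|x|\le13R$. Moreover, $|U^l_{x,k}|\ls r^l\|\nabla^lf\|_\infty$. Thus all four functions are bounded and compactly supported.

On the other hand, if $f-P\in H^p(\rn)$, then $P=0$. An integrable function in $H^p(\rn)$, $p\le1$, has integral zero. This proves (ii).

(iii) In both examples, $r(\cdot,k)$ takes values in a compact interval of numbers comparable to $2^{-k/n}$. By the theorems of Lusin and Tietze, there is a continuous function with values in that interval that equals $r(\cdot,k)$ outside a set $E_k$ with $|E_k|\le2^{-k^2}$. Use these functions as the new radii.

Then $U^l_{x,k}$ is unchanged for $x\notin E_k$. For $x\in E_k$, it is bounded by $C2^{C|k|}$, where $C$ depends on $l$ and on the given distribution. So each listed function increases by at most $C\sum_k2^{C|k|}\mathbf 1_{E_k}$, which belongs to $L^p(\rn)$ for every $p\in(0,1]$.
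\end{proof}

\end{document}
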